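\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{redrule}{Reduction Rule}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\probWS}{\textsc{Whitney Switches}\xspace}

\begin{document}
\title{A Short Proof of the Linear Kernel for Whitney Switches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Whitney's theorem, two $2$-connected graphs with the same cycles are related by a sequence of Whitney switches. Fomin and Golovach proved that the problem of deciding whether $k$ switches suffice has a kernel with $\Oh(k)$ vertices. We give a short proof that assumes only Whitney's theorem and the Tutte decomposition. It uses two reduction rules and does not need the Hannenhalli--Pevzner duality theorem. Combined with the known algorithm for sorting signed permutations, our kernel also solves the problem in $2^{\Oh(k)}\cdot n^{\Oh(1)}$ time.
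\end{abstract}

\section{Introduction}\label{sec:intro}
In 1933, Whitney~\cite{Whitney33} determined how much of a $2$-connected graph can be recovered from its cycles. Suppose that a graph consists of two parts that meet in exactly two vertices. A \emph{Whitney switch} detaches one part and attaches it again with these two vertices exchanged. This preserves the edge sets of all cycles, and Whitney showed that there is no other source of ambiguity.

To be precise, let $G$ and $H$ be $2$-connected graphs. A \emph{$2$-isomorphism} is a bijection $\varphi\colon E(G)\to E(H)$ under which the cycles of $G$ correspond exactly to the cycles of $H$. The graphs are \emph{$\varphi$-isomorphic} if $\varphi$ is induced by an isomorphism.

\begin{theorem}[Whitney~\cite{Whitney33}]\label{thm:whitney}
For every $2$-isomorphism $\varphi$ between $2$-connected graphs $G$ and $H$, some sequence of Whitney switches makes $G$ $\varphi$-isomorphic to $H$.
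\end{theorem}

Fomin and Golovach~\cite{FominG20} studied the length of a shortest such sequence.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\probWS\\[3pt]
\begin{tabular}{@{}lp{0.85\textwidth}@{}}
\emph{Input:} & Simple $2$-connected graphs $G$ and $H$ on $n$ vertices, a $2$-isomorphism $\varphi$ between them, and an integer $k\geq 0$.\\
\emph{Task:} & Decide whether at most $k$ Whitney switches can make $G$ $\varphi$-isomorphic to $H$.
\end{tabular}
\end{minipage}}
\end{center}

They observed that the problem is \textsf{NP}-complete even for cycles. Their main result is the following theorem, and our purpose is to give a simpler proof of it.

\begin{theorem}[Fomin and Golovach~\cite{FominG20}]\label{thm:main}
\probWS has a kernel with $\Oh(k)$ vertices, and it can be solved in $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$ time.
\end{theorem}

The proof also leads to an algorithm with running time $2^{\Oh(k)}\cdot n^{\Oh(1)}$ (Corollary~\ref{cor:single}), which answers a question asked in~\cite{FominG20}.

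\medskip
\noindent\textbf{Related work.}
We keep the general plan of~\cite{FominG20}: take the Tutte decomposition, view switches in its cycles as reversals of permutations, and show that long strips can be shortened. Truemper~\cite{Truemper80} had used the decomposition to prove Theorem~\ref{thm:whitney}. Angelini, Bl\"asius, and Rutter~\cite{AngeliniBR13} used it with directed virtual edges, as we do, to represent all duals of a planar graph.

For strips, the proof in~\cite{FominG20} quotes a lemma of Hannenhalli and Pevzner~\cite{HannenhalliP96}, which rests on their duality theorem for reversal distance~\cite{HannenhalliP99}. Its consequences are then transferred from linear to partially signed circular permutations. We prove a circular form of that lemma directly, with no use of hurdles or fortresses. The tools are known: the breakpoint graph of Bafna and Pevzner~\cite{BafnaP96}, the merging and safe reversals of~\cite{HannenhalliP99}, the overlap graph of Kaplan, Shamir, and Tarjan~\cite{KaplanST99}, Bergeron's greedy choice of a safe reversal~\cite{Bergeron05}, and the counting argument for transitive factorizations into transpositions (see~\cite{GouldenJ97}). We include proofs of everything we need from them. Our first reduction rule is in the spirit of protrusion replacement~\cite{BodlaenderFLPST16}.

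\medskip
\noindent\textbf{Overview of the proof of Theorem~\ref{thm:main}.}
Once the edges are directed, switches in different parts of the Tutte decomposition do not interact. The distance from $G$ to $H$ is therefore a sum of distances between corresponding parts, minimized over the directions (Lemma~\ref{lem:sum}). This formula takes the place of the normal forms for switch sequences developed in~\cite{FominG20}, and it reduces the safeness of a rule to a comparison of a few terms. Our first rule replaces certain pieces common to $G$ and $H$ by wheels. The second replaces three edges in series or in parallel by a copy of $K_4$.

Only edges in series require a real argument (Lemma~\ref{lem:strip}). We never compute the distance between two cycles. Instead, we associate a partition with an optimal sequence of switches. One expression in terms of partitions bounds the length of the sequence from below and, with an error of one, bounds the distance from above. Shortening the strip gains enough to pay for this error.

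\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:reversals} deals with cycles, and Section~\ref{sec:techn} proves the formula for the distance. The kernel and the algorithms are in Section~\ref{sec:kern}, and Section~\ref{sec:concl} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs.}
The graphs of an instance are simple, but auxiliary graphs may have parallel edges. A \emph{bond} consists of two vertices joined by parallel edges, and it counts as $2$-connected. We identify each edge $e$ of $G$ with $\varphi(e)$, and we regard edges as named and vertices as nameless. Thus $G=H$ means that the graphs are $\varphi$-isomorphic. In a $2$-connected graph with at least three vertices, a vertex is determined by its incident edges. Hence equality is easy to test, and the vertices of two equal graphs of this kind correspond in a unique way.

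The same conventions apply to digraphs. An arc $x$ has two \emph{ends}, its tail $x^-$ and its head $x^+$. We identify a vertex of a digraph with the set of ends that meet there.

\medskip
\noindent\textbf{Whitney switches.}
A set $X$ of edges of a $2$-connected graph or digraph is a \emph{side} if exactly two vertices $u$ and $v$ are incident with both $X$ and its complement. \emph{Switching} $X$ exchanges $u$ and $v$ in all edges of $X$. Switching the complement gives the same result. In a simple undirected graph, these operations are the Whitney switches, together with the switches of single edges, which do nothing. We write $\dist(A,B)$ for the least number of switches that turn $A$ into $B$. For digraphs, the following facts are immediate.
\begin{description}
\item[(S1)] A switch changes at most two vertices.
\item[(S2)] Reversing an arc is a switch, so reversing an arc of $B$ changes $\dist(A,B)$ by at most one. Reversing it in both $A$ and $B$ does not change the distance.
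\item[(S3)] The only sides of a simple $3$-connected graph are single edges and their complements. Hence the distance between two of its orientations is the number of edges on which they differ. Two distinct directed bonds on the same arcs are at distance one.
\end{description}

\noindent\textbf{Tutte decomposition.}
A \emph{Tutte decomposition} of a graph $G$ is a tree $T$ with a digraph $G_t$, called the \emph{skeleton}, at every node $t$, subject to the following conditions.
\begin{description}
\item[(T1)] Every skeleton has at least three edges and is, ignoring directions, a cycle, a bond, or a simple $3$-connected graph. No two cycles and no two bonds are adjacent in $T$.
\item[(T2)] Every edge $tt'$ of $T$ occurs as a \emph{virtual} edge in exactly two skeletons, $G_t$ and $G_{t'}$. All other edges of skeletons are \emph{real} and occur once.
\item[(T3)] Gluing the two copies of every virtual edge, tail to tail and head to head, and then deleting them gives an orientation of $G$.
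\end{description}
Reversing some edges, with both copies of a virtual edge reversed together, gives another \emph{orientation} of the same decomposition. If two edges, real or virtual, join the same two vertices after gluing, then they belong to a common bond. Indeed, each skeleton on the shortest path of $T$ between them has parallel edges, and bonds are not adjacent. Also, (T1) and (T2) give $|E(G)|+2|E(T)|\geq 3|V(T)|$, so there are fewer virtual edges than real ones.

For a subtree $S$ of $T$, let $G_S$ be the digraph obtained by gluing the skeletons of $S$. The virtual edges that remain in $G_S$ are the \emph{terminals} of $S$. For a virtual edge $e$ of $G_t$, the component of $T-e$ avoiding $t$ is the \emph{branch} at $t$ \emph{behind} $e$. The \emph{expansion} of $Y\subseteq E(G_t)$ consists of the real edges in $Y$ and in the branches behind $Y$.

\begin{proposition}[\cite{Tutte66,HopcroftT73,CunninghamE80}; see also {\cite[Section~8.3]{Oxley11}}]\label{prop:tutte}
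Every $2$-connected graph $G$ with at least three edges has a Tutte decomposition, and one can be found in polynomial time. It is unique up to orientation and the names of the virtual edges. The sides of $G$ are exactly the expansions of the sides of the skeletons.
\end{proposition}

\noindent\textbf{Kernelization.}
A \emph{kernel} is an equivalent instance that is computed in polynomial time and whose size and parameter are bounded by a function of $k$. Our reduction rules leave $k$ unchanged, and we call a rule \emph{safe} if it preserves $\dist(G,H)$.

\section{Sorting by reversals}\label{sec:reversals}
In this section, $A$ and $B$ are cycles on the same $\ell\geq 2$ arbitrarily directed arcs, that is, signed circular permutations. The vertices of $A$ form a perfect matching on the $2\ell$ ends, and so do the vertices of $B$. The union of these two matchings splits into alternating cycles. We call their sets of ends \emph{orbits} and denote the number of orbits by $c(A,B)$. Clearly, $c(A,B)\leq\ell$.

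Place the ends on a circle in the order in which $A$ visits them. An \emph{interval} is a nonempty proper subset of consecutive ends. A switch at two vertices of $A$ pairs their four ends in a new way. On the circle, it reverses one of the two intervals between these vertices, and it does not matter which one. This has two consequences.
\begin{description}
\item[(R1)] If the two vertices lie in different orbits, then these orbits merge. Otherwise, their orbit stays whole or splits into two.
\item[(R2)] If the two vertices lie both inside or both outside an interval $I$, then the switch rearranges only $I$ or only its complement. In particular, $I$ remains an interval.
\end{description}

We start with a lower bound, proved by the usual count for transitive factorizations.

\begin{lemma}\label{lem:lower}
Let $A=A_0,A_1,\ldots,A_d=B$ be obtained by successive switches, and let $\cP$ be the partition of the ends into the components of the union of these $d+1$ matchings. Then
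\[d\geq \ell+c(A,B)-2|\cP|.\]
\end{lemma}

\begin{proof}
For $d=0$, the right-hand side is $\ell+\ell-2\ell=0$. Now append a switch to the sequence. If its two vertices lie in one class of $\cP$, then $\cP$ is unchanged and $c$ grows by at most one. Otherwise they lie in different orbits, and both $c$ and $|\cP|$ drop by one. In either case, the right-hand side grows by at most one.
\end{proof}

A partition of the ends is \emph{linked} if every class is a union of orbits and no interval is a union of classes. For linked partitions, there is an almost matching upper bound.

\begin{lemma}\label{lem:upper}
If $\cP$ is a linked partition, then $\dist(A,B)\leq \ell+c(A,B)-2|\cP|+1$.
\end{lemma}

\begin{proof}
As long as some class contains two orbits, merge them by a switch. The partition stays linked, by (R2) applied to the inverse switch. After $c(A,B)-|\cP|$ switches, the classes are the orbits. We keep writing $A$ for the current cycle and show that $\ell-|\cP|+1$ more switches suffice.

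Draw the vertices of $B$ as chords of the circle, and let $\Gamma$ be the graph on the chords in which crossing chords are adjacent. Consider a component $K$ of $\Gamma$ and a maximal interval $J$ containing no end of a chord of $K$. A chord leaving $J$ would have ends of $K$ on both sides, and so would cross a chord of $K$. Hence no chord leaves $J$, and $|J|$ is even. It follows that $J$ either consists of both ends of some arcs or is a union of vertices of $A$. The former would disconnect $B$, so $J$ is a union of orbits. Thus, for any $A$ and $B$, the ends of a component form a union of orbits. In particular, an isolated chord is a vertex of $A$. At present no such $J$ can exist, since $\cP$ is linked, and so $\Gamma$ is connected.

Number the positions on the circle consecutively. Color a chord \emph{black} if the positions of its ends have the same parity, and \emph{white} otherwise. Isolated chords are white. To \emph{press} a nonisolated chord $e$ is to switch at the two vertices of $A$ that contain its ends. The reversed interval has even length, so all ends in it change parity. It consists of the ends on one side of $e$, together with exactly one end of $e$ if $e$ is black, and with both or neither if $e$ is white. This gives the effect of pressing $e$:
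\begin{itemize}
\item every neighbor of $e$ changes color, the adjacency of every two neighbors of $e$ is complemented, and nothing else changes among the chords other than $e$;
\item a black $e$ becomes a vertex of $A$, hence white and isolated, and $c$ grows by one;
\item a white $e$ keeps its color and its neighbors, and $c$ does not decrease by (R1).
\end{itemize}
If all chords are white, press any one of them. This keeps $\Gamma$ connected and creates a black chord. So, after at most one switch,
\begin{equation}\label{eq:inv}
\text{every component of $\Gamma$ with at least two chords contains a black chord.}
\end{equation}

Following Bergeron~\cite{Bergeron05}, press a black chord $e$ that leaves as many black chords as possible. We claim that \eqref{eq:inv} is preserved. Otherwise, an all-white component with at least two chords appears. Being new, it contains a former neighbor $f$ of $e$, and $f$ was black. Let $N[e]$ and $N[f]$ be the closed neighborhoods before the press. After the press, the neighborhood of $f$ is their symmetric difference $D$, so $D$ is nonempty and white. Pressing $e$ recolors exactly $N[e]$, and pressing $f$ instead would recolor exactly $N[f]$. The two resulting colorings differ precisely on $D$. Hence $f$ would leave more black chords, a contradiction.

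Repeat this step until no black chord is left. By \eqref{eq:inv}, all chords are then isolated, so $A=B$. Each step increases $c$, and therefore there are at most $\ell-|\cP|$ steps.
\end{proof}

Comparing the two bounds gives a circular form of the strip lemma of~\cite{HannenhalliP96}.

\begin{lemma}\label{lem:strip}
Let $\ell\geq4$, and suppose that arcs $x_1,x_2,x_3$ form a path in this order in both $A$ and $B$, with arbitrary directions. Obtain $A'$ and $B'$ by replacing this path with one arc $x$, directed from the $x_1$-end of the path to its $x_3$-end. Then $\dist(A',B')\leq\dist(A,B)$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. Take a shortest sequence $A=A_0,\ldots,A_d=B$, and let $\cP$ be as in Lemma~\ref{lem:lower}. By (S2), we may assume that all three arcs point forward along the path in $A$. If one of them also points forward in $B$, contract the other two in every $A_i$. Each switch remains a switch or becomes trivial, so $\dist(A',B')\leq d$.

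Assume now that all three arcs point backward in $B$. Let $a,b$ be the ends that $A$ pairs with $x_1^-,x_3^+$, and let $a',b'$ be the ends that $B$ pairs with $x_1^+,x_3^-$. The union of the two matchings contains the paths
\begin{equation}\label{eq:paths}
a,\;x_1^-,\;x_2^+,\;x_3^-,\;b'\qquad\text{and}\qquad a',\;x_1^+,\;x_2^-,\;x_3^+,\;b.
\end{equation}

\noindent\textbf{Case 1.} Some interval $I$ is a union of classes of $\cP$.
Each path in~\eqref{eq:paths} lies inside $I$ or outside $I$. The ends $x_1^-,x_1^+,x_2^+,x_3^+$ occur on the circle in this order and alternate between the paths, so $I$ cannot separate the paths. Passing to the complement if necessary, we assume that $I$ avoids both.

The four ends involved in any switch of the sequence lie in one class. By (R2), the switches inside $I$ commute with those outside $I$, so we may perform them first. Say there are $j$ of them. They leave $x_1x_2x_3$ intact and can be applied to $A'$ as well. After that, the arcs with an end in $I$ form a path of length at least two that is never cut again. Treating this path as one arc, we obtain by induction that $d-j$ further switches suffice to reach $B'$.

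\medskip
\noindent\textbf{Case 2.} The partition $\cP$ is linked.
Obtain $\cP'$ by uniting the classes that contain the paths~\eqref{eq:paths} and replacing the six ends of $x_1,x_2,x_3$ by $x^-$ and $x^+$. For $A'$ and $B'$, the paths~\eqref{eq:paths} become $a,x^-,a'$ and $b',x^+,b$, so the classes of $\cP'$ are unions of orbits. If an interval were a union of classes of $\cP'$, then it or its complement would avoid $x^-$ and $x^+$, contradicting that $\cP$ is linked. Hence $\cP'$ is linked.

If the two paths lie in one class of $\cP$, then $|\cP'|=|\cP|$ and $c(A',B')\leq c(A,B)+1$. Otherwise $|\cP'|=|\cP|-1$, and two orbits merge, so $c(A',B')=c(A,B)-1$. In both situations $c(A',B')-2|\cP'|\leq c(A,B)-2|\cP|+1$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} now give
\[\dist(A',B')\leq(\ell-2)+c(A',B')-2|\cP'|+1\leq \ell+c(A,B)-2|\cP|\leq d.\qedhere\]
\end{proof}

\section{Tutte decomposition and switch distance}\label{sec:techn}
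Let $G$ and $H$ be $2$-connected graphs with the same edges, at least three, and the same cycles. We fix an orientation of the decomposition of $G$. For an orientation $\sigma$ of the decomposition of $H$, we denote the skeletons by $H_t^\sigma$.

\begin{lemma}\label{lem:sum}
The decompositions of $G$ and $H$ have the same tree $T$, corresponding skeletons have the same edges and are related by switches, and
\[\dist(G,H)=\min_\sigma\sum_{t\in V(T)}\dist(G_t,H_t^\sigma).\]
\end{lemma}

\begin{proof}
Switch a side $Y$ of one skeleton and leave the other skeletons alone. This preserves (T1) and (T2), and in the glued graph it switches the expansion of $Y$. By Proposition~\ref{prop:tutte}, every switch of the glued graph arises in this way. So a sequence of switches starting from $G$ amounts to independent sequences in the skeletons, of the same total length. By Theorem~\ref{thm:whitney}, some sequence ends at $H$, and this proves the first two assertions. By uniqueness of the decomposition, a sequence ends at $H$ exactly when its final skeletons are the $H_t^\sigma$ for some $\sigma$. The formula follows.
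\end{proof}

A virtual edge is determined by the partition of the real edges that it induces, so the two decompositions can be matched in polynomial time.

The \emph{cost} of a node $t$ under $\sigma$ is $\dist(G_t,H_t^\sigma)$, and the cost of a subtree is the total cost of its nodes. A subtree $S$ is \emph{quiet} if it is not a single bond and has cost zero under some orientation. By Lemma~\ref{lem:sum}, the latter condition says that $G_S$ and $H_S$ have the same underlying graph, so it can be tested in polynomial time. This graph has at least three vertices. Hence all orientations under which $S$ has cost zero agree on its edges, and we call these directions \emph{preferred} by $S$.

A quiet subtree $S$ is \emph{stiff} if
\begin{itemize}
\item[(a)] it has one terminal, or it has two terminals and they are not parallel in $G_S$; or
\item[(b)] it consists of a node $t$ with a $3$-connected skeleton and of all those branches at $t$ that form a quiet subtree together with $t$.
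\end{itemize}
Every node $t$ with a $3$-connected skeleton gives a stiff subtree of type (b). Indeed, $t$ alone is quiet by (S3), and the zero-cost orientations for the different branches agree on the edges of $G_t$.

\begin{lemma}\label{lem:stiff}
Let $S$ be stiff. Fix the directions of its terminals in $H$, and suppose that exactly $j$ of them are not preferred. Then the minimum cost of $S$ over the directions of the other edges is~$j$.
\end{lemma}

\begin{proof}
Reversing $j$ terminals in a zero-cost orientation gives cost at most $j$ by (S2). For the lower bound, let $\sigma$ be any orientation with the given directions. In case (b), all terminals are edges of $G_t$, and $t$ alone costs at least $j$ by (S3). In case (a), the cost of $S$ is at least $\dist(G_S,H_S^\sigma)$, because switches in the skeletons expand to switches of $G_S$. Every vertex incident with one of the $j$ terminals has to change. For $j=1$ this needs a switch. For $j=2$ there are at least three such vertices, so two switches are needed by (S1).
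\end{proof}

\section{Kernelization for \probWS}\label{sec:kern}
Instances with $k=0$ or $G=H$ are decided immediately. For the remaining ones, we bound the number of edges, which is at least the number of vertices.

\begin{theorem}\label{thm:kern}
An instance of \probWS with $k\geq1$ and $G\neq H$ can be reduced in polynomial time to an equivalent instance with parameter at most $k$ whose graphs have at most $100k$ edges.
\end{theorem}

\begin{proof}
We compute the Tutte decompositions and apply the following two rules for as long as possible.

\begin{redrule}\label{red:wheel}
Let $S$ be a stiff subtree with $r$ terminals, and orient the decomposition of $H$ so that $S$ has cost zero. In both decompositions, replace $S$ by one node with the same skeleton, namely a directed wheel with $\max\{3,r\}$ spokes. The terminals are $r$ of the spokes, and all other edges of the wheel are new real edges. Do this only if it decreases the number of real edges.
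\end{redrule}

\begin{redrule}\label{red:three}
Let $G_t$ be a cycle or a bond with at least five edges, and let $Y$ be a side of $G_t$ with three edges. Suppose that, under some orientation $\sigma$, the branches behind $Y$ have cost zero and $Y$ forms the same digraph in $G_t$ and $H_t^\sigma$. In both skeletons, replace this digraph by the same virtual arc $y$ between its two vertices of attachment. Delete the branches behind $Y$, and put behind $y$ one leaf whose skeleton is the same directed $K_4$ in both decompositions.
\end{redrule}

Both rules preserve (T1) and (T2), and they add no real edge to a bond. Hence the new graphs are simple and $2$-connected. Corresponding skeletons are still related by switches, so the new graphs have the same cycles and form a valid instance. Since a bond has at most one real edge, no leaf of $T$ is a bond. Consequently, every branch of cost zero is stiff.

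\begin{claim}\label{cl:safe}
Both rules are safe, and they can be applied exhaustively in polynomial time.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:safe}]
We compare the sums in Lemma~\ref{lem:sum}. In Reduction Rule~\ref{red:wheel}, the minimum cost of $S$ for given directions of the terminals is the number of nonpreferred terminals, by Lemma~\ref{lem:stiff}. The same holds for the wheel by (S3), so the rule is safe.

For Reduction Rule~\ref{red:three}, fix the directions of all edges that the rule neither removes nor creates. Giving the terminal of a quiet branch its nonpreferred direction costs one in the branch by Lemma~\ref{lem:stiff}, and it saves at most one at $t$ by (S2). So we may assume that the branches behind $Y$ and the new leaf have cost zero. Only the directions of the real edges of $Y$ remain free. Let $D$ be the cost of $t$ in the new instance. We have to show that its minimum cost in the old instance is also $D$.

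If $Y$ is directed as in $\sigma$, then the old cost is at most $D$, since $Y$ can be moved as a whole in place of $y$. Conversely, let the real edges of $Y$ have any directions. If $G_t$ is a cycle, then the old cost is at least $D$ by Lemma~\ref{lem:strip}. If $G_t$ is a bond, then $Y$ contains a virtual edge, and this edge is directed as in $\sigma$. Hence equality of the two old bonds implies equality of the two new ones, and the old cost is at least $D$ by (S3).

There are polynomially many candidates for $S$ and $Y$, and each is tested in polynomial time. For $Y$, it suffices to check that the branches are quiet and to try all directions of its real edges. Reduction Rule~\ref{red:three} decreases the total number of edges in cycle and bond skeletons, which Reduction Rule~\ref{red:wheel} never increases. So it is applied $\Oh(|E(G)|)$ times, and each time the number of real edges grows by at most two. Every application of Reduction Rule~\ref{red:wheel} decreases this number.
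\end{proof}

\begin{claim}\label{cl:bound}
If neither rule applies and $1\leq\dist(G,H)\leq k$, then $|E(G)|\leq100k$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:bound}]
Let $\sigma$ attain the minimum in Lemma~\ref{lem:sum}, and let $d_t$ be the cost of $t$, so that $\sum_t d_t\leq k$. Let $T'$ be the smallest subtree containing all nodes of positive cost, and let $a_t$ be the degree of $t$ in $T'$. For $t\in V(T')$, call an edge of $G_t$ \emph{outer} if it is not an edge of $T'$. Let $m_t$ be the size of the expansion of the set of outer edges of $G_t$. Then $|E(G)|=\sum_{t\in V(T')}m_t$. We first show that
\begin{equation}\label{eq:node}
m_t\leq 10a_t+20d_t.
\end{equation}
A branch behind an outer edge has cost zero. By Reduction Rule~\ref{red:wheel}, every outer edge therefore expands to at most five edges. Since $a_t\geq2$ or $d_t\geq1$, this proves~\eqref{eq:node} when $G_t$ has at most four outer edges. Suppose that it has at least five.
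\begin{itemize}
\item Let $G_t$ be a bond, and match its two vertices with those of $H_t^\sigma$ arbitrarily. Some three outer edges all agree or all disagree in direction. They form the same digraph in both bonds, so Reduction Rule~\ref{red:three} applies, a contradiction.
\item Let $G_t$ be a cycle. By (S1), at most $2d_t$ of its vertices are not vertices of $H_t^\sigma$. Cutting $G_t$ at these vertices and deleting the $a_t$ edges of $T'$ leaves at most $a_t+2d_t$ paths. Each has at most two edges by Reduction Rule~\ref{red:three}, and \eqref{eq:node} follows.
\item Let $G_t$ be $3$-connected. Exactly $d_t$ of its edges are directed differently in $H_t^\sigma$. The stiff subtree of type (b) at $t$ contains the branches behind all other outer virtual edges. So it has at most $a_t+d_t$ terminals and, by Reduction Rule~\ref{red:wheel}, at most $a_t+d_t+6$ real edges. Hence $m_t\leq(a_t+d_t+6)+5d_t$, which implies \eqref{eq:node}.
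\end{itemize}

Let $Z$ be the set of nodes of $T'$ with $d_t\geq1$ or $a_t\geq3$. All leaves of $T'$ have positive cost, so $|Z|\leq2k$. The nodes of $Z$ divide $T'$ into $|Z|-1<2k$ paths. Thus $\sum_{t\in Z}a_t<4k$, and \eqref{eq:node} gives $\sum_{t\in Z}m_t\leq 60k$.

Consider one of these paths that has inner nodes. These nodes and the branches behind their outer edges form a subtree of cost zero with two terminals. If the terminals are not parallel, then the subtree is stiff and has at most four real edges by Reduction Rule~\ref{red:wheel}. Otherwise they lie in a common bond $G_t$. Then $t$ is the only inner node, and $m_t\leq20$ by \eqref{eq:node}. Altogether, $|E(G)|\leq60k+20\cdot2k=100k$.
\end{proof}

If the reduced graphs have at most $100k$ edges, we output them with the parameter $k$. Otherwise the answer is no by Claims~\ref{cl:safe} and~\ref{cl:bound}, and we output two distinct $4$-cycles on the same edges with parameter zero.
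\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:kern} gives the kernel. Its decomposition has $\Oh(k)$ real and virtual edges, so we can evaluate the formula of Lemma~\ref{lem:sum} by trying all $2^{\Oh(k)}$ orientations. The costs of bonds and $3$-connected skeletons are given by (S3). The cost of a cycle with $\ell=\Oh(k)$ arcs is found by breadth-first search among the at most $2^\ell\,\ell!$ cycles on these arcs. The total time is $2^{\Oh(k\log k)}\cdot n^{\Oh(1)}$.
\end{proof}

The last step can be made faster by using the following known algorithm.

\begin{proposition}[\cite{HannenhalliP99}]\label{prop:hp}
Given two signed linear permutations, one can compute in polynomial time the least number of reversals that turn one into the other. Here a reversal inverts the order and the signs of a segment.
\end{proposition}

\begin{corollary}\label{cor:single}
\probWS can be solved in $2^{\Oh(k)}\cdot n^{\Oh(1)}$ time.
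\end{corollary}

\begin{proof}
To compute the distance between two cycles, fix an arc $z$. In each cycle, list the other arcs starting from the head of $z$, with signs recording their directions. Every switch can be performed on the side avoiding $z$, so the switches are exactly the reversals of this list. Hence Proposition~\ref{prop:hp} can replace the breadth-first search in the preceding proof.
\end{proof}

\section{Conclusion}\label{sec:concl}
We have derived the linear kernel for \probWS from a formula for the distance and a lemma about three consecutive arcs of a cycle. We made no attempt to optimize the constant. Fomin and Golovach reach Theorem~\ref{thm:main} through a kernel for an auxiliary parameter, the breakpoint number. Our count works with $k$ directly and does not reprove that intermediate result.

One might hope to simplify the rules further by treating every quiet cycle like a $3$-connected skeleton. However, Lemma~\ref{lem:stiff} fails for a $4$-cycle with four terminals. The signed circular permutation $(-1,-2,-3,-4)$ equals $(3,2,1,4)$ up to reflection and rotation, and three reversals sort it:
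\[(3,2,1,4)\to(-2,-3,1,4)\to(-2,-1,3,4)\to(1,2,3,4).\]
This example is also an exception to Lemma~6 in the June 2020 arXiv version of~\cite{FominG20}, according to which four reversals would be needed. The proof given here uses no statement of that kind.

\end{document}
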